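\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}}
\newcommand{\rc}{\rho_{\rm c}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caS}{{\mathcal S}}

\begin{document}

\title[Poisson-Dirichlet law for spatial permutations]{A short proof of the Poisson-Dirichlet law for spatial random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small
{\bf Abstract.}
We give an elementary proof of the theorem of Betz and Ueltschi on spatial permutations with cycle weights: infinite cycles appear at an explicit critical density, and their lengths follow a Poisson-Dirichlet law. The proof rests on two extremum arguments for the recursion satisfied by the partition functions. It needs no rate of convergence for the weights, and it also yields the giant cycle for logarithmic weights.}

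\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60K35, 82B26.}
\end{quote}

\section{Introduction}

A spatial random permutation is a random configuration of $N$ points in a box, together with a permutation that tends to send each point to a nearby one. The model comes from the path integral description of the Bose gas, where S\"ut\H o showed that condensation of the ideal gas is accompanied by macroscopic cycles \cite{Suto1}. Betz and Ueltschi \cite{BU} allowed general jump weights, and cycle weights that depend on the length. They identified the critical density and proved that the long cycles have Poisson-Dirichlet statistics. The purpose of this article is to give a simpler proof of their results.

The original proof lifts the model to occupation numbers of Fourier modes, each mode carrying its own permutation. It then treats the zero mode, the small modes and the large modes separately. It relies on an exponential concentration bound, on the convergence of the free energy \cite{BU2}, and on the asymptotic theory of nonspatial weighted permutations \cite{BUV}.

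Other routes have since been found in related settings. Bogachev and Zeindler \cite{BZ} studied a surrogate model by complex analysis of generating functions. Elboim and Peled \cite{EP} extended this method to the spatial model with constant cycle weights and Schwartz jump densities. For the ideal Bose gas, K\"onig, Vogel and Zass \cite{KVZ} and Sun \cite{Sun} condition a Poisson process of cycles on its total length, which calls for concentration and local limit estimates. These works also contain many results that are not considered here.

We work directly with the recursion $nZ_n = \sum_j w_j Z_{n-j}$ for the partition functions. Taking an infimum in it bounds the density of infinite cycles from above, at all densities at once, and Jensen's inequality gives the matching lower bound. Evaluating it at a weighted maximum excludes cycles of intermediate length. The Poisson-Dirichlet law then comes from a telescoping sum. We use no occupation numbers of modes, generating functions, free energy, exponential bounds or local limit theorems, and no limit theorem for nonspatial permutations.

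The recursion itself is classical. The closest earlier uses are those of S\"ut\H o \cite{Suto2}, who combines it with known properties of the ideal gas, and of Elboim and Peled \cite{EP}, who use it to pass from subcritical estimates to the critical point. In the nonspatial model, Ercolani and Ueltschi \cite{EU} use it to compare the partition function with its partial sums, which they obtain from a Tauberian theorem; we make a similar comparison in Section \ref{sec cycles}. To our knowledge, the arguments of Section \ref{sec Z} are new in this context.

\section{Setting \& results}

Let $\Lambda \subset \bbR^d$ be a cube of side $L$ and volume $V = L^d$, and let $\Lambda^* = \frac1L \bbZ^d$. The jump weight $\e{-\xi}$ is a continuous probability density on $\bbR^d$ with nonnegative Fourier transform. We write this transform and the periodized weight as
\[
\e{-\eps(k)} = \int_{\bbR^d} \e{-2\pi {\rm i} k \cdot x} \e{-\xi(x)} \dd x, \qquad
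\e{-\xi_\Lambda(x)} = \sum_{z \in \bbZ^d} \e{-\xi(x - Lz)}.
\]
Then $\eps(0) = 0$, and $\eps$ is bounded away from zero outside any neighborhood of the origin. The remaining assumptions are those of \cite{BU}, where the last two appear in the addendum.
\begin{itemize}
\item[(A1)] There are $a>0$ and $0<\eta<d$ such that $\eps(k) \geq a \|k\|^\eta$ near the origin.
\item[(A2)] The function $\e{-\xi_\Lambda}$ is continuous for all large $L$.
\item[(A3)] $V^{-1} \sum_{k \in \Lambda^*} \e{-\eps(k)} \to \int_{\bbR^d} \e{-\eps(k)} \dd k$ as $L \to \infty$.
\end{itemize}

Fix real numbers $\alpha_1, \alpha_2, \dots$, and let $r_j(\pi)$ count the $j$-cycles of a permutation $\pi$. The model is the probability measure on $\Lambda^N \times \caS_N$ that is proportional to
\begin{equation}
\label{model}
\exp \Bigl( -\sum_{i=1}^N \xi_\Lambda(x_i - x_{\pi(i)}) - \sum_{j \geq 1} \alpha_j r_j(\pi) \Bigr) \dd x_1 \dots \dd x_N.
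\end{equation}
By the thermodynamic limit at density $\rho \in (0,\infty)$ we mean the limit along \emph{any} sequence with $L \to \infty$ and $N/V \to \rho$. The proofs make use of this freedom. Unspecified limits are of this kind, and $L$ is always taken large enough.

Write $\ell^{(1)} \geq \ell^{(2)} \geq \dots$ for the ranked cycle lengths, completed by zeros. The fraction of points in infinite cycles and the critical density are
\begin{equation}
\nu = \lim_{K \to \infty} \liminf_{L \to \infty} E \Bigl( \frac1N \sum_{j>K} j r_j \Bigr), \qquad
\rc = \sum_{j \geq 1} \e{-\alpha_j} \int_{\bbR^d} \e{-j \eps(k)} \dd k.
\end{equation}
For $\theta>0$, let $X_1, X_2, \dots$ be independent beta$(1,\theta)$ variables, so that $P(X_i > s) = (1-s)^\theta$ on $[0,1]$. The Poisson-Dirichlet distribution ${\rm PD}(\theta)$ is the law of the decreasing rearrangement of
\begin{equation}
\label{GEM}
X_1, \quad (1-X_1) X_2, \quad (1-X_1)(1-X_2) X_3, \quad \dots
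\end{equation}
The symbol $\Rightarrow$ stands for convergence of finite-dimensional distributions. Here is the main theorem.

\begin{theorem}
\label{thm PD}
Suppose that $\alpha_j \to \alpha \in \bbR$. Then
\begin{itemize}
\item[(a)] $\nu = \max(0, 1 - \rc/\rho)$;
\item[(b)] for $\rho > \rc$, in the thermodynamic limit,
\[
\Bigl( \frac{\ell^{(1)}}{\nu N}, \frac{\ell^{(2)}}{\nu N}, \dots \Bigr) \Rightarrow {\rm PD}(\e{-\alpha}).
\]
\end{itemize}
\end{theorem}

This is Theorem 2.1 of \cite{BU} without its summability conditions on $|\alpha_j - \alpha|$. The same estimates give the companion result, Theorem 2.2 of \cite{BU}.

\begin{theorem}
\label{thm giant}
Suppose that $\alpha_j = \gamma \log j$ for some $\gamma>0$. Then
\begin{itemize}
\item[(a)] $\nu = \max(0, 1 - \rc/\rho)$;
\item[(b)] for $\rho > \rc$, in the thermodynamic limit, $\ell^{(1)} / (\nu N) \Rightarrow 1$.
\end{itemize}
\end{theorem}

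In Section \ref{sec weights} we integrate out the positions and derive the recursion. Section \ref{sec Z} contains the two key estimates, both on the ratios $Z_{N-j}/Z_N$. The theorems are deduced in Section \ref{sec cycles}. Throughout, we put $\theta_j = \e{-\alpha_j}$ and $\theta = \lim_j \theta_j$, so that $\theta = 0$ in Theorem \ref{thm giant}. The letters $c, C$ denote positive constants that do not depend on $L$, $N$ or $j$.

\section{Random permutations and effective cycle weights}
\label{sec weights}

The material of this section is known; compare \cite[Proposition 3.1, Lemma 4.2]{BU} and \cite[Proposition 2.1]{EU}. We include the proofs.

\subsection{The marginal distribution of the permutation}

We use a textbook fact: if a continuous integrable function on $\bbR^d$ or on a torus has a nonnegative Fourier transform, then the transform is integrable (or summable) and the inversion formula holds at the origin. It follows from Gaussian summation and monotone convergence. In particular, $\int \e{-\eps(k)} \dd k < \infty$.

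The integral of \eqref{model} over the positions is a product over cycles. A $j$-cycle contributes $\theta_j V (\e{-\xi_\Lambda})^{*j}(0)$, with convolution on the torus $\bbR^d / L\bbZ^d$. This convolution power is continuous by (A2), and its Fourier transform is $\e{-j\eps(k)}$, $k \in \Lambda^*$. The contribution is therefore
\begin{equation}
\label{def w}
w_j = \theta_j \sum_{k \in \Lambda^*} \e{-j \eps(k)} \in (0,\infty).
\end{equation}
So with $n$ points in the box $\Lambda$, the permutation has law
\begin{equation}
\label{marginal}
P_n(\pi) = \frac1{n! \, Z_n} \prod_{j \geq 1} w_j^{r_j(\pi)}, \qquad \pi \in \caS_n,
\end{equation}
where $Z_n > 0$ is the normalization. We write $E_n$ for the expectation, and we set $Z_0 = 1$ and $Z_n = 0$ for $n<0$. The dependence on $L$ is left implicit.

There are $n! / (j^m (n-jm)!)$ ordered $m$-tuples of disjoint $j$-cycles. The permutations that contain a given tuple have total weight $w_j^m (n-jm)! \, Z_{n-jm}$. Hence
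\begin{equation}
\label{moments}
E_n \bigl( r_j (r_j - 1) \cdots (r_j - m + 1) \bigr) = \Bigl( \frac{w_j}j \Bigr)^m \frac{Z_{n-jm}}{Z_n}.
\end{equation}
Let $\ell_1$ be the length of the cycle through the index 1. As $P_n$ is invariant under relabeling,
\begin{equation}
\label{first cycle}
P_n(\ell_1 = j) = E_n \Bigl( \frac{j r_j}n \Bigr) = \frac{w_j Z_{n-j}}{n Z_n}.
\end{equation}
Summing over $j$ gives the recursion
\begin{equation}
\label{recursion}
n Z_n = \sum_{j=1}^n w_j Z_{n-j}.
\end{equation}

\subsection{Estimates for the weights}

Let $\kappa_j = \theta_j \int \e{-j\eps(k)} \dd k > 0$, so that $\rc = \sum_j \kappa_j$.

\begin{lemma}\hfill
\label{lem weights}
\begin{itemize}
\item[(a)] $w_j / V \to \kappa_j$ for each $j$, and $\kappa_j^{1/j} \to 1$ as $j \to \infty$.
\item[(b)] $\theta_j \leq w_j \leq \theta_j (1 + C V j^{-d/\eta})$ for all $j$.
\item[(c)] $\rc < \infty$, and $\sum_{j=1}^N \bigl| (w_j - \theta)/V - \kappa_j \bigr| \to 0$.
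\end{itemize}
\end{lemma}

\begin{proof}
(a) The Riemann sums of $\e{-j\eps}$ converge on every cube $Q$, by continuity. Outside $Q$ they are bounded by those of $\e{-\eps}$, which tend to $\int_{\bbR^d \setminus Q} \e{-\eps}$ by (A3). This is small for large $Q$, and the first claim follows. The second holds because the $L^j$ norm of $\e{-\eps}$ tends to its supremum, which is 1.

(b) The term $k=0$ of \eqref{def w} equals $\theta_j$. By (A1), $\eps(k) \geq c \min(\|k\|^\eta, 1)$ for all $k$, so
\[
\sum_{k \neq 0} \e{-j\eps(k)} \leq \sum_{k \neq 0} \e{-cj \|k\|^\eta} + \e{-c(j-1)} \sum_k \e{-\eps(k)}.
\]
The last term is at most $CV \e{-cj}$ by (A3). For every $R>0$, at most $3^d V R^d$ points of $\Lambda^*$ satisfy $0 < \|k\| \leq R$. So the first sum on the right is
\[
\int_0^\infty \e{-t} \, \# \{ k \neq 0 : cj \|k\|^\eta \leq t \} \, \dd t \leq C V j^{-d/\eta}.
\]

(c) By (a) and (b), the numbers $(w_j - \theta_j)/V$ converge to $\kappa_j$ and are dominated by the summable sequence $C j^{-d/\eta}$. They therefore converge in $\ell^1$. Finally, $V^{-1} \sum_{j \leq N} |\theta_j - \theta| \to 0$.
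\end{proof}

\section{Properties of partition functions}
\label{sec Z}

This section applies to the weights of both theorems.

\subsection{Removing finitely many points}

\begin{proposition}\hfill
\label{prop finite}
\begin{itemize}
\item[(a)] If $\rho \leq \rc$, the laws of $\ell_1$ under $P_N$ are tight.
\item[(b)] If $\rho \geq \rc$, then $Z_{N-j} / Z_N \to 1$ for each $j$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{first cycle}, $Z_{N-j}/Z_N \leq N/w_j \to \rho/\kappa_j$. So every subsequence has a further subsequence along which all the limits $u_j = \lim Z_{N-j}/Z_N$ exist, and it is enough to prove the claims along the latter. We have $u_0 = 1$, and $u_j \leq \rho/\kappa_j$ for $j \geq 1$. By \eqref{first cycle} again, the density that escapes to infinity is
\begin{equation}
\label{def t}
t := \rho \lim_{K \to \infty} \lim_{L \to \infty} P_N(\ell_1 > K) = \rho - \sum_{j \geq 1} \kappa_j u_j.
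\end{equation}

Fix $i \geq 0$ and let $c_K = \inf_{j>K} \theta_j / \theta_{i+j}$, which tends to 1 as $K \to \infty$. Since $w_j/\theta_j$ is nonincreasing in $j$, we have $w_j \geq c_K w_{i+j}$ for $j>K$. The recursion at $n = N-i$ gives
\[
(N-i) Z_{N-i} \geq \sum_{j \leq K} w_j Z_{N-i-j} + c_K \sum_{j > K} w_{i+j} Z_{N-i-j}.
\]
The last sum is $N Z_N P_N(\ell_1 > K+i)$. Divide by $V Z_N$, and let $L \to \infty$ and then $K \to \infty$:
\begin{equation}
\label{superharmonic}
\rho u_i \geq \sum_{j \geq 1} \kappa_j u_{i+j} + t.
\end{equation}
With $u = \inf_{i \geq 0} u_i \in [0,1]$, this implies $\rho u \geq \rc u + t$, that is,
\begin{equation}
\label{t bound}
0 \leq t \leq (\rho - \rc) u.
\end{equation}
If $\rho \leq \rc$ we get $t=0$, which is (a).

If $\rho \geq \rc$ we get $t \leq \rho - \rc$, which by \eqref{def t} means that $\sum_j \kappa_j u_j \geq \sum_j \kappa_j$. So (b) follows once we know that $u_j \leq 1$ for all $j$. Apply \eqref{moments} to the number $r_1$ of fixed points. Since $r_1 (r_1 - 1) \cdots (r_1 - j + 1) = r_1^j + O(N^{j-1})$ and $w_1$ is of order $N$, we find
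\[
u_j = \lim E_N \bigl( (r_1/w_1)^j \bigr).
\]
Jensen's inequality now gives $u_j^m \leq u_{jm} \leq \rho / \kappa_{jm}$ for all $j, m \geq 1$. Take $m$th roots and let $m \to \infty$. By Lemma \ref{lem weights} (a), $u_j \leq 1$.
\end{proof}

\subsection{Removing a fraction of the points}

The ratios stay bounded as long as the remaining points are supercritical. To show this we maximize $Z_n$ against a weight that vanishes at the edge of the range, a device familiar from interior estimates for elliptic equations. Let
\[
S_n = Z_0 + \dots + Z_{n-1}.
\]

\begin{proposition}
\label{prop bounded}
Let $0 < s < 1 - \rc/\rho$. There is $C = C(s)$ such that $Z_{N-j} \leq C Z_N$ for all $0 \leq j \leq sN$.
\end{proposition}

\begin{proof}
Put $p=1$ for Theorem \ref{thm PD} and $p = 1+\gamma$ for Theorem \ref{thm giant}. Then $c j^{1-p} \leq \theta_j \leq C j^{1-p}$. Since $d/\eta > 1$, Lemma \ref{lem weights} (b) gives
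\begin{equation}
\label{crude}
c N^{1-p} \leq w_j \leq C N j^{-p}, \qquad 1 \leq j \leq N.
\end{equation}
Inserting the lower bound in \eqref{recursion}, we get $S_N \leq C N^p Z_N$.

Choose $q, b$ with $\rc/\rho < q < b < 1-s$. By Lemma \ref{lem weights} (c), $\sum_{j \leq \delta N} w_j \leq (\rc/\rho + \theta\delta + o(1)) N$. We can thus fix $\delta \in (0,1)$ so small that, for large $L$,
\[
(1-\delta)^{-p} \sum_{j \leq \delta N} w_j \leq q N.
\]
Let $n$ maximize $(n - bN)^p Z_n$ over the integers of $(bN, N]$, and let $D = n - bN$. For $j \leq \delta D$, maximality gives $Z_{n-j} \leq (1-\delta)^{-p} Z_n$. For $j > \delta D$ we use the upper bound in \eqref{crude}. The recursion yields
\[
b N Z_n \leq n Z_n \leq q N Z_n + C N (\delta D)^{-p} S_N.
\]
Since $q<b$, it follows that $D^p Z_n \leq C S_N \leq C N^p Z_N$. For $0 \leq j \leq sN$, maximality then gives
\[
\bigl( (1-s-b) N \bigr)^p Z_{N-j} \leq D^p Z_n \leq C N^p Z_N. \qedhere
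\]
\end{proof}

\section{Lengths of the long cycles}
\label{sec cycles}

\begin{proof}[Proof of Theorems \ref{thm PD} (a) and \ref{thm giant} (a)]
By \eqref{first cycle}, the expectation in the definition of $\nu$ is $P_N(\ell_1 > K)$. For $\rho \leq \rc$, Proposition \ref{prop finite} (a) gives $\nu = 0$. For $\rho > \rc$, Proposition \ref{prop finite} (b) gives $P_N(\ell_1 > K) \to 1 - \rho^{-1} \sum_{j \leq K} \kappa_j$, so $\nu = 1 - \rc/\rho$.
\end{proof}

This argument used only Lemma \ref{lem weights} (a) and $\theta_{j+1}/\theta_j \to 1$. The formula for $\nu$ therefore holds whenever $\alpha_{j+1} - \alpha_j \to 0$, even without (A1). (If $\rc = \infty$, then \eqref{superharmonic} forces $u=0$ and hence $t=0$.)

From now on $\rho > \rc$, so that $\nu\rho = \rho - \rc > 0$. We first find the law of a single cycle.

\begin{proposition}
\label{prop beta}
Under the assumptions of Theorem \ref{thm PD}, for $0<s<1$,
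\[
P_N(\ell_1 > s \nu N) \to \nu (1-s)^\theta.
\]
Thus $\ell_1/(\nu N)$ converges in law to a variable that is beta$(1,\theta)$ with probability $\nu$, and zero otherwise.
\end{proposition}

\begin{proof}
Let $J = \lfloor s \nu N \rfloor$. By Lemma \ref{lem weights} (b), $w_j \to \theta > 0$ uniformly in $j > J$. So \eqref{first cycle} gives
\begin{align}
P_N(\ell_1 > J) &= (1 + o(1)) \frac{\theta S_{N-J}}{N Z_N}, \label{tail} \\
P_N(\ell_1 \leq J) &= \frac{\theta (S_N - S_{N-J})}{N Z_N} + \sum_{j=1}^J \frac{w_j - \theta}N \, \frac{Z_{N-j}}{Z_N}. \notag
\end{align}
The ratios $Z_{N-j}/Z_N$ in the last sum are uniformly bounded by Proposition \ref{prop bounded}, and each tends to 1 by Proposition \ref{prop finite} (b). By Lemma \ref{lem weights} (c) and dominated convergence, the sum tends to $\rc/\rho = 1-\nu$. Adding the two lines, we obtain
\begin{equation}
\label{key}
\frac{\theta S_N}{N Z_N} \to \nu.
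\end{equation}

This holds along every sequence whose density converges to a limit above $\rc$. Consequently,
\[
\frac{Z_n}{S_n} = \frac{\theta + o(1)}{n - \rc V} \qquad \text{uniformly in } N-J \leq n \leq N.
\]
Indeed, a sequence of exceptional $n$ would have a subsequence along which $n/V$ converges to a limit of at least $\rho(1 - s\nu) > \rc$, contradicting \eqref{key}. Since $S_{n+1} = S_n + Z_n$,
\[
\log \frac{S_N}{S_{N-J}} = \sum_{n=N-J}^{N-1} \log \Bigl( 1 + \frac{Z_n}{S_n} \Bigr) \to \int_{\rho(1-s\nu)}^{\rho} \frac{\theta \, \dd x}{x - \rc} = -\theta \log(1-s).
\]
The claim follows from this, \eqref{tail} and \eqref{key}.
\end{proof}

It remains to remove the cycles one at a time. This step is standard, and the resulting stick-breaking with idle steps appears in \cite{BZ}.

\begin{proof}[Proof of Theorem \ref{thm PD} (b)]
Define $Y_1, Y_2, \dots$ recursively. Given $Y_1, \dots, Y_m$, with $m \geq 0$, let
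\[
T_m = 1 - Y_1 - \dots - Y_m, \qquad \rho_m = \rc + (\rho - \rc) T_m.
\]
With probability $\rc/\rho_m$ put $Y_{m+1} = 0$. Otherwise let $Y_{m+1}$ be $T_m$ times an independent beta$(1,\theta)$ variable. Almost surely $T_m > 0$, so $\rc/\rho_m < 1$, and an idle step does not change this probability. Hence infinitely many $Y_m$ are nonzero, and the nonzero terms are distributed as \eqref{GEM}. The decreasing rearrangement of $(Y_m)$ has law ${\rm PD}(\theta)$.

List the cycles of $\pi$ in the order of their smallest elements, and call their lengths $\ell_1, \ell_2, \dots$, completed by zeros. We claim that for each $m$,
\begin{equation}
\label{lexicographic}
\frac1{\nu N} (\ell_1, \dots, \ell_m) \Rightarrow (Y_1, \dots, Y_m).
\end{equation}
The case $m=1$ is Proposition \ref{prop beta}. Assume the claim for $m$; by Skorokhod's representation we may take the convergence to be almost sure. Then $n = N - \ell_1 - \dots - \ell_m$ satisfies $n/V \to \rho_m > \rc$, and $(1 - \rc/\rho_m) \, n / (\nu N) \to T_m$. By the product form \eqref{marginal}, the law of $\ell_{m+1}$ given $\ell_1, \dots, \ell_m$ is that of $\ell_1$ under $P_n$. Proposition \ref{prop beta}, applied at density $\rho_m$, shows that the conditional law of $\ell_{m+1}/(\nu N)$ converges almost surely to that of $Y_{m+1}$. Dominated convergence gives \eqref{lexicographic} for $m+1$.

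The first $m$ cycles contain the indices $1, \dots, m$. Given $\delta \in (0,1)$, at most $1/\delta$ cycles are longer than $\delta N$. By invariance under relabeling, the probability that one of them avoids these $m$ indices is at most $\delta^{-1} (1-\delta)^m$. Outside this event, the decreasing rearrangement of $(\ell_1, \dots, \ell_m, 0, 0, \dots)$ differs from $(\ell^{(1)}, \ell^{(2)}, \dots)$ by at most $\delta N$ in each coordinate. Moreover, the $i$th largest of $Y_1, \dots, Y_m$ increases to the $i$th largest term of the whole sequence as $m \to \infty$. Test against a bounded Lipschitz function of finitely many coordinates, and use \eqref{lexicographic}. The theorem follows on letting $L \to \infty$, then $m \to \infty$, and then $\delta \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm giant} (b)]
Fix $j$. By \eqref{moments} and Proposition \ref{prop finite} (b), the first two moments of $j r_j / N$ tend to $\kappa_j/\rho$ and $(\kappa_j/\rho)^2$. So $j r_j/N \to \kappa_j/\rho$ in probability. Next, \eqref{first cycle}, Proposition \ref{prop bounded} and Lemma \ref{lem weights} (c) with $\theta = 0$ give
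\[
E_N \Bigl( \frac1N \sum_{K < j \leq 2\nu N/3} j r_j \Bigr) \leq \frac CN \sum_{K < j \leq N} w_j \to \frac C\rho \sum_{j>K} \kappa_j,
\]
with $C$ independent of $K$. The right side vanishes as $K \to \infty$. Hence the fraction of points in cycles of length at most $\frac23 \nu N$ tends to $\rc/\rho = 1-\nu$ in probability. The total length $G$ of the other cycles thus satisfies $G/(\nu N) \to 1$ in probability. When $0 < G < \frac43 \nu N$ there is exactly one such cycle, and $G = \ell^{(1)}$.
\end{proof}

\end{document}
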